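\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ee}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cd}[1]{\langle #1\rangle}

\title{An Andr\'asfai--Erd\H{o}s--S\'os theorem for $C_4$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every odd $h\ge 7$, the smallest $C_4$-free graph with minimum
degree at least $k$ and odd girth $h$ has $(\lfloor h/3\rfloor+1+o(1))k^2$
vertices. When $k$ is even or $h=7$ our examples are regular, which gives an
asymptotic solution of the Harary--Kov\'acs problem for the girth pair $(6,h)$
in these cases. In particular, the smallest non-bipartite $k$-regular graph of
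girth six has $(3+o(1))k^2$ vertices.

We also prove that every cage of girth six is bipartite. This is the girth six
case of a conjecture from Wong's 1982 survey. For girths eight and twelve we
obtain the same conclusion for all large degrees.
\end{abstract}
\maketitle

\section{Introduction}

Fix an odd integer $h\ge 5$. A graph has \emph{odd girth} $h$ if its shortest
odd cycle has length $h$. A classical theorem of Andr\'asfai, Erd\H{o}s and
S\'os~\cite{AES} says that an $n$-vertex graph of odd girth $h$ and minimum
degree $k$ satisfies
\begin{equation}\label{eq:AES}
n\ge hk/2 .
\end{equation}
Blow-ups of $C_h$ show that this is sharp. They are full of $4$-cycles, and it
is natural to ask what happens when these are forbidden.

For regular graphs this question goes back to Harary and Kov\'acs~\cite{HK}.
They asked for the least order $n(k;g,h)$ of a $k$-regular graph with
\emph{girth pair} $(g,h)$, meaning that the girth is $g$ and the shortest cycle
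of the other parity has length $h$. The case $g=4$ is governed by
\eqref{eq:AES}, and Campbell~\cite{Cam} studied cubic graphs with $g=6$. For
$g=6$ and growing $k$, the asymptotic value of $n(k;6,h)$ has to our knowledge
not been found for any $h$.

A related line of work concerns $C_4$-free graphs which avoid a single long odd
cycle; see Keevash, Sudakov and Verstra\"ete~\cite{KSV}. Allen, Keevash, Sudakov
and Verstra\"ete~\cite{AKSV} proved that such a graph is bipartite if
$n\le(5/2-o(1))k^2$. Jiang, Longbrake and Ma~\cite{JLM} showed that $5/2$ can be
replaced by any constant, provided that the forbidden cycle is long enough in
terms of that constant. These results do not locate the threshold for a given
length.

\subsection*{Our results}
For odd $h\ge7$, let $f(k,h)$ be the least order of a $C_4$-free graph with
minimum degree at least $k$ and odd girth $h$. Clearly $f(k,h)\le n(k;6,h)$.

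\begin{theorem}\label{thm:main}
Let $h\ge 7$ be a fixed odd integer. Then, as $k\to\infty$,
\[
f(k,h)=\bigl(\lfloor h/3\rfloor+1+o(1)\bigr)k^2 .
\]
The same formula holds for $n(k;6,h)$ as $k\to\infty$ through the even integers,
and through all integers if $h=7$.
\end{theorem}

Consequently, an $n$-vertex graph of girth at least six and minimum degree at
least $(1+\ee)\sqrt{n/3}$ is bipartite when $n$ is large in terms of $\ee$, and
the constant is best possible even for regular graphs. (Here odd girths $h\ge9$
are covered uniformly by Lemma~\ref{lem:moore}.) In contrast with
\eqref{eq:AES}, the extremal examples are not modelled on $C_h$. They become
bipartite after deleting only $O(k)$ edges.

The proof for $h=7$ and $h=9$ uses the transference scheme which Jing, Pohoata
and Xu~\cite{JPX}, following Prendiville~\cite{Pre}, developed for linear
equations in $K_{s,t}$-free sets. Their observation is that the forbidden
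subgraph alone makes a smoothed copy of the sparse set bounded in $L^s$, and also
limits its large spectrum. We use both facts for graphs, with $s=2$. Counting odd
cycles under a bound on the number of $4$-cycles is due to Conlon, Fox, Sudakov
and Zhao~\cite{CFSZ}; see Zhang~\cite{Zha} for a recent extension.

\subsection*{Cages}
A \emph{$(k,g)$-cage} is a $k$-regular graph of girth $g$ with as few vertices as
possible. For even $g$ its order is at least the Moore bound
\[
M(k,g)=2\sum_{j=0}^{g/2-1}(k-1)^j .
\]
It is a long-standing conjecture that every cage of even girth is bipartite; see
the surveys of Wong~\cite{Wong} and of Exoo and Jajcay~\cite{EJ}. Biggs and
Ito~\cite{BI} proved this for $g\ge6$ when the order is at most $M(k,g)+k-2$. In
Section~\ref{sec:cages} we replace $k-2$ by any quantity less than $M(k,g)/g$,
and deduce the following.

\begin{theorem}\label{thm:cage}
For every $k\ge3$, every $(k,6)$-cage is bipartite. For all sufficiently large
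$k$, so is every $(k,8)$-cage and every $(k,12)$-cage.
\end{theorem}

The proof of Theorem~\ref{thm:cage} is elementary, and for large $k$ it is close
in spirit to the stability results of \cite{KSV,AKSV}. It gives an explicit
inequality, which is what allows all degrees to be treated for girth six.

We do not settle the conjecture in the remaining cases. Nor do we determine
$n(k;6,h)$ when $k$ is odd and $h\ge9$; there Theorem~\ref{thm:main} gives only a
lower bound.

\subsection*{Proof ideas}
Put $m=\lfloor h/3\rfloor+1$. For the lower bound we look for $m$ almost disjoint
vertex sets, each of size about $k^2$. The second neighbourhood of a vertex is
one such set. By a second moment estimate, so is the neighbourhood of any set of
much more than $k$ vertices. For $h\ge11$ these two kinds of sets can be packed
along a shortest odd cycle. The shortest cycles, $h=7$ and $h=9$, leave too
little room for this, and we argue in three steps.

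\medskip
\noindent{\bf (1) Dense model step.}
We average the adjacency matrix over the level sets of its leading eigenvectors.
These sets replace the Bohr set of \cite{JPX}. The resulting matrix is close to
the original in operator norm, and its rows have $\ell^2$ norm at most about $1$.
Its support is therefore a dense graph in which almost all degrees are at least
about $k^2$.

\medskip
\noindent{\bf (2) Dense structure step.}
A telescoping estimate shows that the model has few short odd cycles. The
removal lemma and \eqref{eq:AES} then make it nearly bipartite.

\medskip
\noindent{\bf (3) Transference.}
The sparse graph inherits an approximate bipartition. Any odd cycle must violate
it somewhere, and near that place we find the $m$ disjoint sets.

\subsection*{Notation}
We write $N(Z)$ for the set of vertices with a neighbour in $Z$, and $N_\ell(x)$
for the set of endpoints of walks of length exactly $\ell$ from $x$. The adjacency
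matrix is $M$ and the maximum degree is $\Delta$. For matrices, $\|\cdot\|$ is the
operator norm and $\|\cdot\|_p$ is the Schatten $p$-norm. Asymptotic notation
refers to $k\to\infty$ with $h$ fixed. We often use that a closed walk of odd
length contains an odd cycle of at most that length.

\section{$C_4$-free graphs and the second moment}\label{sec:moment}

Let $G$ be a $C_4$-free graph on $n$ vertices with minimum degree at least $k$.
The off-diagonal entries of $M^2$ are at most $1$, so for every vertex set $Z$,
\begin{equation}\label{eq:moments}
\|M\one_Z\|_2^2\le |Z|^2+\Delta|Z|,
\qquad
\tr M^4\le n^2+n\Delta^2 .
\end{equation}
Also, the paths of length two from a vertex $x$ have distinct endpoints, so
\begin{equation}\label{eq:N2}
|N_2(x)|\ge 1+(k-1)\deg(x)\ge k^2-k+1 .
\end{equation}
The first bound in \eqref{eq:moments} is the graph form of the $L^s$ estimate in
\cite{JPX}. We also need the following standard consequence of the same count.

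\begin{lemma}\label{lem:expand}
Let $G$ be $C_4$-free, and suppose that every vertex of a nonempty set $Z$ has at
least $d$ neighbours in $W$. Then $|N(Z)\cap W|\ge d^2(1-d/|Z|)$.
\end{lemma}

\begin{proof}
Let each $z\in Z$ choose exactly $d$ neighbours in $W$, and let $r(w)$ be the
number of times $w$ is chosen. Then $\sum r(w)=d|Z|$ and
$\sum r(w)^2\le |Z|^2+d|Z|$. By Cauchy--Schwarz, the support of $r$ has size at
least $d^2/(1+d/|Z|)$.
\end{proof}

In the next two lemmas $G$ is any graph of odd girth $h$. List the vertices of a
shortest odd cycle as a sequence $(x_i)_{i\in\Z}$ of period $h$, and let $\cd{a}$
be the distance from $a$ to the nearest multiple of $2h$.

\begin{lemma}\label{lem:walk}
If $x_i$ and $x_j$ are joined by a walk of length $L\equiv i-j\pmod 2$, then
$\cd{i-j}\le L$.
\end{lemma}

\begin{proof}
Let $d=\cd{i-j}\le h$. The cycle contains a walk of length $h-d$ from $x_j$ to
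$x_i$. We obtain a closed walk of odd length $L+h-d$, so $L+h-d\ge h$.
\end{proof}

\begin{lemma}\label{lem:cover}
If $h\ge2\ell+3$, then $\sum_{i=1}^h|N_\ell(x_i)|\le(\ell+1)n$.
\end{lemma}

\begin{proof}
Fix a vertex $z$ and let $I=\{a\in\Z/h\Z: z\in N_\ell(x_{2a})\}$. Since $h$ is
odd, it suffices to show $|I|\le\ell+1$. By Lemma~\ref{lem:walk}, any two elements
of $I$ are at cyclic distance at most $\ell$. Suppose that $a\in I$. Every other
element of $I$ lies in one of the $\ell$ pairs $\{a+j,\,a+j-\ell-1\}$ with
$1\le j\le\ell$. The members of such a pair are at cyclic distance $\ell+1$, so at
most one of them is in $I$.
\end{proof}

The case $\ell=1$ is the usual proof of \eqref{eq:AES}.

\section{A dense model theorem}\label{sec:model}

In this section and the next, $G$ is a $C_4$-free graph with minimum degree at
least $k$ and $n\le4k^2$ vertices, and $k$ is large. By \eqref{eq:moments} and
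\eqref{eq:N2},
\begin{equation}\label{eq:basic}
n\ge k^2/2,\qquad \|M\|\le\Delta\le5k,\qquad \tr M^4=O(k^4).
\end{equation}
Given a partition of the vertices, let $\Pi$ be the orthogonal projection onto the
functions that are constant on each part. Partitioning by spectral data is a
familiar route to regularity; see for example \cite{FK}.

\begin{lemma}\label{lem:model}
Let $\ee>0$ and let $k$ be large in terms of $\ee$. There is a partition of $V(G)$
into $O_\ee(1)$ parts for which the nonnegative symmetric matrix $F=\Pi M\Pi$
satisfies:
\begin{enumerate}[label=(\roman*)]
\item $\sum_yF(x,y)\ge k$ for every $x$;
\item $\|M-F\|\le\ee k$;
\item $\sum_yF(x,y)^2\le1+5k/|X|$ whenever $x$ lies in the part $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any partition, the row of $F$ indexed by $x\in X$ is $\Pi M\one_X/|X|$. Its
sum is the average degree on $X$, which gives (i). Since $\Pi$ is a contraction,
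\eqref{eq:moments} gives (iii).

Let $v_1,\dots,v_J$ be orthonormal eigenvectors for all the eigenvalues
$\theta_j$ of $M$ with $|\theta_j|\ge\ee k/4$. By \eqref{eq:basic},
$J=O(\ee^{-4})$. From $\theta_j^2v_j=M^2v_j$ we get
\[
\theta_j^2\|v_j\|_\infty\le\|v_j\|_1+\Delta\|v_j\|_\infty
\le\sqrt n+5k\|v_j\|_\infty ,
\]
so $\|v_j\|_\infty=O_\ee(n^{-1/2})$. Put $\beta=\ee/(20J+1)$, and divide the real
line into intervals of length $\beta n^{-1/2}$. Place $x$ and $y$ in the same part
if $v_j(x)$ and $v_j(y)$ lie in the same interval for every $j$. There are
$O_\ee(1)$ parts, and $\|(I-\Pi)v_j\|_2\le\beta$. By the spectral decomposition
of $M$,
\[
\|(I-\Pi)M\|\le\ee k/4+5kJ\beta\le\ee k/2 .
\]
Now (ii) follows from $M-F=(I-\Pi)M+\Pi M(I-\Pi)$.
\end{proof}

\section{Counting lemmas}\label{sec:counting}

We use the graph removal lemma (see \cite{CF}) in the following form.

\begin{lemma}\label{lem:removal}
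For every odd $\ell\ge3$ and $\rho>0$ there is $\delta>0$ such that the following
holds for large $n$. If an $n$-vertex graph has at most $\delta n^\ell$ closed
walks of length $\ell$, then all its odd cycles of length at most $\ell$ can be
destroyed by deleting at most $\rho n^2$ edges.
\end{lemma}

Indeed, the usual statement makes the graph $C_\ell$-free. For odd $j<\ell$, a
$C_\ell$-free graph has $o(n^j)$ copies of $C_j$, because $C_\ell$ lies in a
blow-up of $C_j$. Further applications of the usual statement remove these.

\begin{lemma}\label{lem:count}
Let $F$ be as in Lemma~\ref{lem:model}, and let $\ell\ge5$. Then
$|\tr M^\ell-\tr F^\ell|=O_\ell(\ee k^\ell)$.
\end{lemma}

\begin{proof}
We have $M^\ell-F^\ell=\sum_{i=0}^{\ell-1}M^i(M-F)F^{\ell-1-i}$, and
$\|F\|_{\ell-1}\le\|M\|_{\ell-1}$. By H\"older's inequality for Schatten norms and
\eqref{eq:basic}, the trace of each term has absolute value at most
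\[
\|M-F\|\,\|M\|_{\ell-1}^{\ell-1}\le\ee k\,\|M\|^{\ell-5}\tr M^4
=O_\ell(\ee k^\ell).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:nearbip}
Let $(h,m)$ be $(7,3)$ or $(9,4)$. Suppose that $n\le mk^2$ and that $G$ has no
odd cycle shorter than $h$. Then there is a partition $V(G)=A\cup B$ with $o(k^3)$
edges inside $A$ or $B$.
\end{lemma}

\begin{proof}
Fix $0<\gamma<1/300$, and then $0<\ee<\gamma$ small in terms of $\gamma$. Take $F$
from Lemma~\ref{lem:model}. Let $\Gamma$ be the graph on $V(G)$ in which distinct
$x,y$ are adjacent when $F(x,y)\ge\gamma/k$.

Parts with fewer than $k^{3/2}$ vertices contain $o(n)$ vertices in total. Let $x$
lie in any other part. By (iii), $F(x,x)\le2$. So by (i), the sum of $F(x,y)$ over
the $\Gamma$-neighbours $y$ of $x$ is at least $k-4\gamma k-2$. Cauchy--Schwarz
and (iii) now give
\[
\deg_\Gamma(x)\ge\frac{(k-4\gamma k-2)^2}{1+5k^{-1/2}}\ge(1-9\gamma)k^2 .
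\]

Let $\ell=h-2$. Since $\tr M^\ell=0$, Lemma~\ref{lem:count} shows that the number
of closed walks of length $\ell$ in $\Gamma$ is at most
\[
(k/\gamma)^\ell\tr F^\ell=O(\ee\gamma^{-\ell}n^\ell).
\]
By Lemma~\ref{lem:removal} and the choice of $\ee$, we can destroy all odd cycles
of $\Gamma$ shorter than $h$ by deleting $\gamma^2n^2$ edges. Next discard the
vertices in small parts, and the at most $2\gamma n$ vertices which lost
$\gamma n$ edges or more. The remaining graph has minimum degree at least
\[
(1-9\gamma)k^2-4\gamma n\ge(1-25\gamma)k^2>\tfrac89k^2\ge 2n/h .
\]
By \eqref{eq:AES} it is bipartite. Extend its bipartition arbitrarily to
$V(G)=A\cup B$. Then $\Gamma$ has $O(\gamma n^2)$ edges inside $A$ or $B$.

By (iii), $\sum_{x,y}F(x,y)^2\le n+O_\ee(k)\le2n$. Apply Cauchy--Schwarz to the
diagonal and to the edges of $\Gamma$ inside $A$, and bound every other entry by
$\gamma/k$. This gives
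\[
\one_A^{\mathsf T}F\one_A\le O(\gamma n^2)^{1/2}(2n)^{1/2}+\gamma n^2/k
=O(\gamma^{1/2}k^3).
\]
By (ii), $\one_A^{\mathsf T}M\one_A$ exceeds this by at most $\ee kn$. The same
holds for $B$. As $\gamma$ can be arbitrarily small, the lemma follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout this section $m=\lfloor h/3\rfloor+1$. For the lower bound, let $G$ be
a $C_4$-free graph on $n$ vertices with minimum degree at least $k$ and odd girth
$h$.

\subsection*{The lower bound for $h=7$ and $h=9$}
We may assume that $n\le mk^2$. By Lemma~\ref{lem:nearbip}, there are
$\eta=o(1)$ with $\eta\ge k^{-1/2}$ and a partition $A\cup B$ with at most
$\eta^3k^3$ edges inside the two sides. Then at most $2\eta^2k^2$ vertices have
more than $\eta k$ neighbours on their own side.

Call a set \emph{large} if it has at least $\eta k^2$ vertices, and \emph{full} if
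it has at least $(1-o(1))k^2$ vertices. For a set $Z$ contained in one side, let
$\Phi(Z)$ be the part of $N(Z)$ on the other side. If $Z$ is large, then at least
half of its vertices have at least $(1-\eta)k$ neighbours on the other side, and
Lemma~\ref{lem:expand} shows that $\Phi(Z)$ is full. By \eqref{eq:N2}, every set
$N_2(x)$ is full. It suffices to find $m$ disjoint full sets.

Suppose first that, for some vertex $x$, both $P=N_2(x)\cap A$ and
$Q=N_2(x)\cap B$ are large. There is no closed walk of length $5$, so $N_2(x)$ and
$N_3(x)$ are disjoint. Hence
\[
N_2(x),\qquad\Phi(P),\qquad\Phi(Q)
\]
are three disjoint full sets. If $h=9$, then $N_3(x)$ and $N_4(x)$ are also
disjoint. In that case $\Phi(Q)$ and $\Phi(\Phi(P))$ are disjoint full subsets of
$A$, while $\Phi(P)$ and $\Phi(\Phi(Q))$ are disjoint full subsets of $B$.

Otherwise, each $N_2(x)$ meets exactly one side in a large set, and that set is
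full. Colour $x$ by this side. Since $G$ is not bipartite, some edge $xy$ has both
ends of the same colour, say $A$. The sets $P=N_2(x)\cap A$ and $Q=N_2(y)\cap A$
are disjoint, since a common vertex would give a closed walk of length $5$. So
$P$, $Q$ and $\Phi(P)$ are three disjoint full sets. If $h=9$, then $\Phi(Q)$ is a
fourth, since a vertex of $\Phi(P)\cap\Phi(Q)$ would give a closed walk of length
$7$.

\subsection*{The lower bound for $h\ge11$}
Packing second neighbourhoods along a geodesic is the method of Erd\H{o}s, Pach,
Pollack and Tuza~\cite{EPPT} for bounding the diameter. Here it yields
$\lfloor h/3\rfloor$ disjoint sets. We gain one more from the fact that $h$ is
odd. With $x_i$ as in Section~\ref{sec:moment}, put
\[
S_i=N_2(x_i),\qquad Z_i=S_{i-2}\cap S_{i+2},\qquad T_i=N(Z_i).
\]

\begin{lemma}\label{lem:disjoint}
Let $j,j'$ be even and let $i,i'$ be odd.
\begin{enumerate}[label=(\roman*)]
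\item If $\cd{j-j'}\ge6$, then $S_j\cap S_{j'}=\emptyset$.
\item If $\cd{i-j}\ge5$, then $T_i\cap S_j=\emptyset$.
\item If $\cd{i-i'}\ge4$, then $T_i\cap T_{i'}=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is immediate from Lemma~\ref{lem:walk}. Every vertex of $T_i$ has walks
of length $3$ to both $x_{i-2}$ and $x_{i+2}$. In (ii), with $d=\cd{i-j}$, a common
vertex would therefore give $\cd{d+2}\le5$. But $5\le d\le h$ implies
$\cd{d+2}\ge\min(7,h-2)=7$. In (iii), with $d=\cd{i-i'}$, a common vertex would
give $\cd{d+4}\le6$, whereas $\cd{d+4}\ge\min(8,h-4)\ge7$.
\end{proof}

Call an integer $i$ \emph{good} if $i$ is odd and $|Z_i|\ge k^{3/2}$, or if $i$ is
even and $|Z_i|<k^{3/2}$. Since $Z_{i+h}=Z_i$ and $h$ is odd, exactly one of $i$
and $i+h$ is good. Let $r=3m-h\in\{1,2,3\}$.

\begin{lemma}\label{lem:good}
There are good integers $i_1<\dots<i_r<i_{r+1}=i_1+2h$ whose consecutive
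differences are all at least $4$ and congruent to $1$ modulo $3$.
\end{lemma}

\begin{proof}
If $r=1$, then $2h\equiv1\pmod3$ and any good $i_1$ works.

If $r=2$, then $h\equiv1\pmod3$, and it suffices to find a good $i$ for which
$i+h+3$ is good. If there is none, then $i+3$ is good whenever $i$ is. As
$3\nmid2h$, all integers are then good, which is impossible.

If $r=3$, then $3\mid h$ and $h\ge15$. Adding $h$ changes whether an integer is
good, so there is an $a$ such that exactly one of $a$ and $a+3$ is good. Put
$i_2=a+7$. Choose $i_1\in\{a,a+3\}$ and $i_3\in\{a+11,a+11+h\}$ so that
$i_1,i_2,i_3$ are all good or all not good. The three differences are congruent to
$1$ modulo $3$, and are at least $4$, $4$ and $h-11\ge4$ respectively. If the three
integers are not good, add $h$ to each.
\end{proof}

For each $t\le r$, select the sets $S_j$ with
\[
i_t<j<i_{t+1},\qquad j\text{ even},\qquad j\equiv i_t+2\pmod3,
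\]
and also select $T_{i_t}$ if $i_t$ is odd. Read the selected indices around the
circle $\Z/2h\Z$. Consecutive ones differ by $6$, with two exceptions. An even
$i_t$ lies between the selected indices $i_t-2$ and $i_t+2$, which differ by $4$.
An odd $i_t$ is itself selected, and it shortens each of the two adjacent gaps by
$1$. So each $i_t$ saves $2$, and the number of selected sets is $(2h+2r)/6=m$.

All gaps are at least $4$, so indices which are not consecutive are at distance
at least $8$. By Lemma~\ref{lem:disjoint}, the selected sets are pairwise
disjoint, apart from the pairs $S_{i_t-2},S_{i_t+2}$ with $i_t$ even. Each of those
pairs shares fewer than $k^{3/2}$ vertices, because $i_t$ is good. Every selected
set has at least $k^2-k^{3/2}$ vertices, by \eqref{eq:N2} and
Lemma~\ref{lem:expand}. Therefore
\[
n\ge mk^2-(m+3)k^{3/2}.
\]

\subsection*{The upper bound}
We chain together modified incidence graphs, as is done for the diameter in
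\cite{EPPT}. For a prime power $q$ and a $k$-element set $K\subseteq\F_q$, let
$H_q(K)$ be the standard bipartite graph on two copies of $K\times\F_q$ in which
\[
(a,b)\sim(a',b')\quad\Longleftrightarrow\quad b+b'=aa'.
\]
It is $k$-regular and has $2kq$ vertices. A common neighbour $(a,b)$ of
$(a_1,b_1)$ and $(a_2,b_2)$ satisfies $b_1-b_2=(a_1-a_2)a$. So the graph is
$C_4$-free, and distinct vertices on one side with the same first coordinate have
no common neighbour.

Fix a prime $p\ge k+5$ with $p=(1+o(1))k$. A $k$-regular graph of girth at least
$7$ has more than $k(k-1)^2$ vertices. Our graphs will have $O(k^2)$ vertices, so
their girth is exactly $6$ as soon as it is at least $6$.

For even $k$, define a \emph{link} to be a bipartite $C_4$-free graph with disjoint
vertex sets $Y,Y'$ of size $k/2$ such that:
\begin{itemize}
\item the vertices of $Y\cup Y'$ have degree $k-1$, and all others have degree $k$;
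\item each of $Y$ and $Y'$ lies within one side, and contains no two vertices with
a common neighbour.
\end{itemize}
The \emph{length} of the link is the distance from $Y$ to $Y'$.

\begin{lemma}\label{lem:links}
For large even $k$ there are links $L_3$, $L_4$, $L_5$ of lengths $3$, $4$, $5$,
with $(2+o(1))k^2$, $(2+o(1))k^2$ and $(3+o(1))k^2$ vertices respectively.
\end{lemma}

\begin{proof}
Let $H=H_p(\{0,\dots,k-1\})$. For $L_3$, take $Y=\{(0,b):1\le b\le k/2\}$ on the
first side of $H$ and $Y'=\{(0,-b):1\le b\le k/2\}$ on the second. Delete the
matching between them. The path $(0,1),(1,-1),(1,2),(0,-2)$ shows that the length
is $3$.

For $L_4$, delete from $H$ a vertex $w$ of a $6$-cycle. Split its neighbourhood
into halves $Y,Y'$ which separate its two neighbours on that cycle.

We describe the construction of $L_5$ for both parities of $k$, since it will be
used again. Let $d=\lfloor k/2\rfloor+2$ and $X=\{1,\dots,d\}\subseteq\F_p$, so
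that $X\cap(-X)=\emptyset$. For $i\in\Z/6\Z$, let $V_i$ be a copy of $X\times\F_p$.
A \emph{column} of $V_i$ is a set $\{a\}\times\F_p$. Define a bipartite graph $W$ by
joining $(a,b)\in V_i$ to $(a',b')\in V_{i+1}$ when
\[
b+b'=(-1)^iaa'.
\]
Let $(a,b)$ be a common neighbour of distinct vertices $(a_1,b_1)$ and $(a_2,b_2)$.
If these both lie in $V_i$, then $b_1-b_2=\pm(a_1-a_2)a$, with opposite signs for
neighbours in $V_{i-1}$ and in $V_{i+1}$. Since $X\cap(-X)=\emptyset$, there is at
most one common neighbour, and there is none if $a_1=a_2$. If they lie in $V_{i-1}$
and $V_{i+1}$, then $(a,b)\in V_i$ and $b_1-b_2=(-1)^{i-1}(a_1+a_2)a$ with
$a_1+a_2\neq0$. Thus $W$ is $C_4$-free, and no two vertices of a column have a
common neighbour.

The edges from $V_i$ to $V_{i+1}$ with $a'\equiv a+\sigma\pmod d$ form a perfect
matching $E_i^\sigma$, which maps columns onto columns. Let $W_0$ be the union of
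the $E_i^\sigma$ with $1\le\sigma\le\lfloor k/2\rfloor$ for even $i$, and with
$1\le\sigma\le\lceil k/2\rceil$ for odd $i$. It is $k$-regular and avoids every
$E_i^0$.

We now define the \emph{switch at $i$}. Choose $\lfloor k/2\rfloor$ columns of
$V_i$ and a group of $k-1$ vertices in each. From every chosen vertex, follow
$E_i^1$, $E_{i+1}^0$ and $E_{i+2}^1$ in turn. This gives disjoint paths, whose ends
form $\lfloor k/2\rfloor$ groups of $k-1$ vertices in distinct columns of
$V_{i+3}$. On each path, delete the first and last edges and insert the middle one.
For each group in $V_i$ or $V_{i+3}$, add a new vertex joined to that group. Call
the two sets of new vertices $Y_i$ and $Y_i'$.

After the switch at $0$, the old vertices have degree $k$ and the new ones have
degree $k-1$. The graph is bipartite. It is $C_4$-free, because the old vertices
span a subgraph of $W$ and each new vertex is attached to its own column. The
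distance from $Y_0$ to $Y_0'$ is at least $5$. It equals $5$, since the groups cover
all but a proportion $o(1)$ of $V_0$ and $V_3$, and the untouched matchings
$E_0^2,E_1^2,E_2^2$ pair $V_0$ with $V_3$ by paths of length $3$. There are
$6dp+O(k)=(3+o(1))k^2$ vertices. For even $k$ this graph is $L_5$.
\end{proof}

Let $k$ be even. Arrange some links in cyclic order, and join the set $Y'$ of each
to the set $Y$ of the next in one of two ways. A \emph{long join}, of length $2$, is
a new vertex adjacent to both sets. A \emph{short join}, of length $1$, is a perfect
matching between them. Fix a shortest $Y$--$Y'$ path in each link, and choose the
matchings to pair up the ends of these paths. The resulting graph is $k$-regular.
Suppose that the lengths of all links and joins add up to $h$. Then the chosen paths
close up to a cycle of length $h$.

The graph also has a homomorphism to $C_h$. Indeed, on a link of length $D$, send
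$v$ to $\min(\operatorname{dist}(v,Y),D_v)$, where $D_v\in\{D-1,D\}$ is even exactly
when $v$ is on the side of $Y$. This maps the link homomorphically to the path
$0,1,\dots,D$, with $Y$ sent to $0$ and $Y'$ to $D$. These maps combine along the
joins. Hence the odd girth is exactly $h$.

A $4$-cycle maps to a closed walk which uses each edge of $C_h$ an even number of
times. So if it contains an edge of a short join, it contains two of them. This is
impossible, as $Y$ and $Y'$ are independent sets and the join is a matching. Suppose
instead that it passes through the vertex $x$ of a long join. Its two neighbours of
$x$ cannot lie in the same one of the two joined sets, by the definition of a link.
They cannot lie in different sets either, since $x$ is the only vertex with its
image in $C_h$. Thus there is no $4$-cycle.

It remains to choose the links. Let $j\ge1$.
\begin{itemize}
\item For $h=6j+1$, use $L_5$ and $j-1$ copies of $L_4$, with long joins. The order
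is $(2j+1+o(1))k^2$.
\item For $h=6j+5$, use $L_3$ and $j$ copies of $L_4$, with long joins. The order is
$(2j+2+o(1))k^2$.
\item For $h=6j+3$, use the same links as for $6j+5$, but make two joins short.
\end{itemize}
In each case $n(k;6,h)\le(m+o(1))k^2$. For odd $k$ we obtain
$f(k,h)\le n(k+1;6,h)\le(m+o(1))k^2$.

Finally, let $k$ be odd and $h=7$. In $W_0$, perform the switches at $0$ and at $1$,
which involve six different matchings. As before, the result $W_1$ is bipartite and
$C_4$-free, and it contains a path of length $5$ from $Y_0$ to $Y_0'$. For $i=0,1$,
add a vertex $u_i$ adjacent to the $k-1$ vertices of $Y_i\cup Y_i'$. Then add the
edge $u_0u_1$. This graph is $k$-regular, has $(3+o(1))k^2$ vertices and contains a
$7$-cycle.

In $W_1$, any two new vertices are at distance at least $3$. Two vertices of
$Y_i\cup Y_i'$ are at distance at least $4$, because $V_i\cup V_{i+3}$ is
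independent. So every cycle through $u_0$ or $u_1$ has length at least $6$. The girth
pair is therefore $(6,7)$, and the proof of Theorem~\ref{thm:main} is
complete.\qed

\section{Cages of even girth}\label{sec:cages}

In a graph of girth $2\ell+2$ whose order is close to the Moore bound, each set
$N_\ell(x)$ contains about half of the vertices. So the dense count of
Lemma~\ref{lem:cover} applies directly.

\begin{lemma}\label{lem:moore}
Let $g\ge6$ be even and let $k\ge3$. If $G$ has minimum degree at least $k$, girth
at least $g$ and odd girth $h$, then
\[
|V(G)|\ge\frac hg\,M(k,g)\ge\Bigl(1+\frac1g\Bigr)M(k,g).
\]
\end{lemma}

\begin{proof}
Write $g=2\ell+2$, so that $h\ge g+1=2\ell+3$. The paths of length at most $\ell$
from a vertex $x$ have distinct endpoints. For $1\le j\le\ell$, there are at least
$k(k-1)^{j-1}=(k-1)^j+(k-1)^{j-1}$ such paths of length $j$. The endpoints of those
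with $j\equiv\ell\pmod2$ lie in $N_\ell(x)$, and so does $x$ if $\ell$ is even.
Hence $|N_\ell(x)|\ge M(k,g)/2$. Now apply Lemma~\ref{lem:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cage}]
It suffices to find a $k$-regular bipartite graph of girth at least $g$ with fewer
than $(1+1/g)M(k,g)$ vertices. Such a graph has girth exactly $g$, since
$M(k,g+2)>2M(k,g)$. A $(k,g)$-cage is then no larger than this graph, and
Lemma~\ref{lem:moore} shows that it has no odd cycle.

Let $g=6$. If $k-1$ is a prime power, the incidence graph of the projective plane
of order $k-1$ has $M(k,6)$ vertices. Otherwise there is a prime power $q$ with
\[
k\le q\le\tfrac76(k-1).
\]
For $k-1<48$, one of $7,11,13,16,19,23,25,27,29,31,37,41,43,47$ works. For
$k-1\ge48$ we use Breusch's theorem~\cite{Bre} that, for every integer $x\ge48$,
there is a prime between $x$ and $9x/8$. The graph $H_q(K)$ with $|K|=k$ then has
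order
\[
2kq\le\tfrac73k(k-1)<\tfrac76M(k,6).
\]

Let $g\in\{8,12\}$. For every prime power $q$ there is a $(q+1)$-regular bipartite
graph of girth $g$ on $M(q+1,g)$ vertices, namely the incidence graph of a
generalized quadrangle or hexagon~\cite{Ben}. Choose a prime $q\ge k-1$ with
$q=(1+o(1))k$, and remove $q+1-k$ disjoint perfect matchings. The remaining graph is
$k$-regular and has $(1+o(1))M(k,g)$ vertices, which is small enough when $k$ is
large.
\end{proof}

\end{document}
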